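\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
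\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Rapid decay is not a monoidal invariant\\[2mm] of unimodular discrete quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We construct two monoidally equivalent compact matrix quantum groups of Kac type such that the dual of exactly one of them has the rapid decay property. They belong to a Cantor family of $2$-cocycle twists in which rapid decay holds almost surely and fails generically.
\end{abstract}

\section{Introduction}

Haagerup's inequality \cite{Ha78} says that a function on a free group, supported on the words of length $n$, has convolution norm at most $n+1$ times its $l^2$-norm. Groups which satisfy such an inequality with some polynomial in place of $n+1$ were investigated by Jolissaint \cite{Jo90}. They are said to have rapid decay, or property $(RD)$. This property is one of the few general tools for estimating norms in reduced group C*-algebras, and it plays an essential part in Lafforgue's work on the Baum--Connes conjecture \cite{La02}.

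Vergnioux \cite{Ve07} extended property $(RD)$ to discrete quantum groups and established it for the duals of $O_N^+$ and $U_N^+$. It was then proved for the duals of trace-preserving quantum automorphism groups by Brannan \cite{Br13}, and for many graph products by Caspers and Fima \cite{CF17}.

Two compact quantum groups are monoidally equivalent \cite{BDV06} when their representation categories are equivalent as C*-tensor categories. For compact quantum groups of Kac type, that is, with unimodular dual, the main analytic invariants of the dual are known to depend only on the monoidal equivalence class. This is the case for amenability \cite{Ba99}, exactness \cite{VV07}, weak amenability and the Haagerup property \cite{Fr13,DFSW16,PV15}, property (T) \cite{Ar18,PV15} and the $L^2$-Betti numbers \cite{KRVV17}. For property $(RD)$, the known failures of invariance come from modular theory. The property as defined in \cite{Ve07} forces unimodularity, and its modified version \cite{BVZ15} fails for the non-amenable, non-unimodular duals of free orthogonal quantum groups \cite{BVY19}. Within the Kac class, the available results are consistent with invariance. For instance, Brannan's theorem covers all the Kac type quantum automorphism groups in a given monoidal equivalence class, and in the amenable case $(RD)$ amounts to polynomial growth \cite{Ve07}, which can be read on the category. To our knowledge, the general question has remained open. We show that the answer is negative.

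\begin{theoremA}
There are compact matrix quantum groups $\G$ and $\G_0$ of Kac type with the following properties.
\begin{enumerate}
\item $\G_0$ is the twist of $\G$ by a unitary $2$-cocycle on $\widehat\G$. In particular they are monoidally equivalent, and they have the same fusion rules and the same dimensions.
\item $\widehat\G$ has property $(RD)$.
\item $\widehat\G_0$ does not have property $(RD)$, for any length function.
\end{enumerate}
\end{theoremA}

Thus $(RD)$ cannot be tested on the fusion algebra: linear combinations of characters of $\G_0$ do satisfy a polynomial Haagerup inequality. Nor is the failure due to the usual obstruction, since all amenable quantum subgroups of $\widehat\G_0$ have polynomial growth (Corollary \ref{CorCentral}).

These two quantum groups are the extreme members of a family for which we determine the best constant in the Haagerup inequality, up to a polynomial factor and a linear change of radius. Let $V=\bigoplus_\Z\F_2^2$, where $\F_2$ is the field with two elements, and let $\Theta$ be the compact group of all shift-invariant alternating bilinear forms on $V$. For $\theta\in\Theta$, let $2\kappa_\theta(n)$ be the dimension of the radical of the restriction of $\theta$ to $n$ consecutive summands of $V$. We attach to each $\theta$ a twist $\G_\theta$ of $\G$, of Kac type. We write $D_\theta(n)$ for the largest ratio $\|a\|/\|a\|_2$ between the reduced norm and the $L^2$-norm of an element $a\in\Pol(\G_\theta)$ of word length at most $n$.

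\begin{theoremB}
There is a polynomial $Q$ such that, for all $\theta\in\Theta$ and $n\in\N$,
\begin{equation}\label{EqMain}
2^{\kappa_\theta(n)}\leq D_\theta(2n+2)\qquad\text{and}\qquad D_\theta(n)\leq Q(n)\max_{j\leq n}2^{\kappa_\theta(j)}.
\end{equation}
Moreover:
\begin{enumerate}
\item $\widehat\G_\theta$ has $(RD)$ if and only if $\kappa_\theta(n)=O(\log n)$.
\item The set of those $\theta$ for which $\widehat\G_\theta$ has $(RD)$ is meagre and has full Haar measure.
\item For every non-decreasing $\varphi:\N\to\N$ with $\varphi(n)\leq n$, there is $\theta\in\Theta$ such that $2^{\varphi(n)}\leq D_\theta(18n)$ and $D_\theta(n)\leq Q(n)2^{\varphi(n)}$ for all $n\geq1$.
\end{enumerate}
\end{theoremB}

So every rate between polynomial and exponential occurs inside one monoidal equivalence class.

The proofs rest on the fact that a cocycle on $\F_2^2$ turns $M_2(\C)$ into $\C^4$, which also underlies the description of $S_4^+$ as a twist of $SO(3)$ \cite{BB09}. We arrange for a single twist to do this at every site of an infinite chain. To this end, we take $\Pol(\G)$ inside the group algebra of a product of two virtually free groups, which gives $(RD)$. We keep only pairs of words of equal height, as in the fibre products that go back to Stallings \cite{St63}. This restriction produces a Hopf algebra morphism from $\Pol(\G)$ to the algebra of the lamplighter group $V\rtimes\Z$, along which we pull back cocycles. The norm of the multiplication between coefficient spaces of the twist is then computed exactly, in terms of the centre of a twisted matrix algebra.

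Section 2 fixes the notation and recalls free products and twists. In Section 3 we define the quantum groups $\G_\theta$ and analyse their fusion rules. Section 4 deals with twisted matrix algebras. Theorems A and B are proved in Section 5, which ends with a variant of Theorem A for a quotient of $U_2^+\times U_2^+$.

\section{Preliminaries}

\subsection{Notations}

Our reference for compact quantum groups is \cite{NT13}. All the compact quantum groups below are of Kac type, and representations are unitary and finite dimensional. We write $\Pol(\G)$ for the Hopf $*$-algebra of $\G$ and $h$ for its Haar state, which is a trace. For $a\in\Pol(\G)$ we put $\|a\|_2=h(a^*a)^{1/2}$, and $\|a\|$ is the norm of $a$ in the reduced C*-algebra. Hence
\begin{equation}\label{EqNorm}
\|a\|=\lim_{m\to\infty}h((a^*a)^m)^{1/2m}=\sup\{|h(abc)|\,:\,b,c\in\Pol(\G),\ \|b\|_2,\|c\|_2\leq1\}.
\end{equation}

A representation $x$ on $H_x$ is identified with its matrix $(x_{ij})$ in an orthonormal basis, the coaction being $e_j\mapsto\sum_ie_i\ot x_{ij}$. The Kac condition means that $\overline x=(x_{ij}^*)$ is always unitary. The matrix $(h(x_{ij}))$ is the orthogonal projection onto the invariant vectors. We often write $xy$ for $x\ot y$, and $x\boxtimes x'$ denotes the outer tensor product, which is a representation of a direct product. For $x\in\Irr(\G)$, let $\mathcal C_x$ be the span of the $x_{ij}$ and $\chi(x)=\sum_ix_{ii}$. Then $\Pol(\G)$ is the orthogonal direct sum of the spaces $\mathcal C_x$, and
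\begin{equation}\label{EqSchur}
\Big\|\sum_{i,j}A_{ij}x_{ij}\Big\|_2^2=\frac1{\dim x}\sum_{i,j}|A_{ij}|^2 .
\end{equation}
The multiplicity of the trivial representation in $xyz$ is $N(x,y,z)=h(\chi(x)\chi(y)\chi(z))$.

If the coefficients of a representation $v$ generate $\Pol(\G)$ as a $*$-algebra, the word length $|x|$ of $x\in\Irr(\G)$ is the least $n$ such that $x$ is contained in a tensor product of $n$ factors taken from $\{v,\overline v\}$. We put $\Pol_n(\G)=\bigoplus_{|x|\leq n}\mathcal C_x$.

\subsection{Free products}\label{SecFree}

We use the following results of S. Wang \cite{Wa95a,Wa95b}. The free product $\Pol(\G_1)*\Pol(\G_2)$ is the Hopf $*$-algebra of a compact quantum group, whose Haar state is the free product of the two Haar states. Call \emph{letter} a non-trivial irreducible representation of $\G_1$ or $\G_2$, and \emph{word} a tensor product of letters. A word is \emph{reduced} if consecutive letters come from different factors. The reduced words, the empty one included, form a complete list of pairwise inequivalent irreducible representations. Consequently, if $x\alpha$ and $\beta y$ are reduced and the letters $\alpha,\beta$ come from the same factor, then
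\begin{equation}\label{EqFusion}
x\alpha\ot\beta y\simeq\bigoplus_{1\neq\gamma\subset\alpha\beta}x\gamma y\ \oplus\ \delta_{\overline\alpha,\beta}\,(x\ot y),
\end{equation}
where the $\gamma$ are counted with multiplicity. The direct product $\G_1\times\G_2$ has Hopf $*$-algebra $\Pol(\G_1)\ot\Pol(\G_2)$ and the product Haar state. Its irreducible representations are the $x\boxtimes x'$ with $x\in\Irr(\G_1)$ and $x'\in\Irr(\G_2)$.

\subsection{Cocycle twists}\label{SecTwist}

Let $L$ be a discrete group and $q:\Pol(\G)\to\C[L]$ a morphism of Hopf $*$-algebras. Every representation $x$ of $\G$ has a \emph{homogeneous} orthonormal basis $(e_i)$, meaning that $q(x_{ij})=\delta_{ij}g_i$ with $g_i\in L$. We say that $e_i$ has degree $g_i$ and that $x_{ij}$ has bidegree $(g_i,g_j)$. This defines an $L\times L$-grading of the algebra $\Pol(\G)$.

Let $\sigma:L\times L\to\{\pm1\}$ be a normalized $2$-cocycle. For $a$ of bidegree $(g,g')$ and $b$ of bidegree $(k,k')$, put
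\begin{equation}\label{EqTwist}
a\circ b=\sigma(g,k)\sigma(g',k')\,ab,\qquad a^\star=\sigma(g,g^{-1})\sigma(g',g'^{-1})\,a^* .
\end{equation}
With these operations and the old comultiplication, $\Pol(\G)$ becomes the Hopf $*$-algebra of a compact quantum group $\G^\sigma$. It is the twist of $\G$ by the unitary $2$-cocycle $\sigma(q(\cdot),q(\cdot))$ on $\widehat\G$, and it is monoidally equivalent to $\G$. See \cite{Do93}, \cite[Section 4]{BDV06} and \cite[Chapter 3]{NT13}.

The coalgebra is unchanged, and the matrices $(x_{ij})$ are still unitary. So $\G$ and $\G^\sigma$ have the same irreducible representations, spaces $\mathcal C_x$, characters and Haar functional. In homogeneous bases, the new tensor products and conjugates are obtained from the old ones by conjugating with diagonal matrices of signs. Hence $\G^\sigma$ is of Kac type, and the numbers $N(x,y,z)$, the word length and, by \eqref{EqSchur}, the norm $\|\cdot\|_2$ are the same for $\G$ and $\G^\sigma$.

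\section{Representation theory of the examples}

\subsection{Construction}

Let $P\subset SU(2)$ be the quaternion group of order $8$ and $\pi$ its defining representation. The other irreducible representations of $P$ are one-dimensional and form a group $E\simeq\F_2^2$. We have
$$\pi\ot\pi\simeq\bigoplus_{\eta\in E}\eta,\qquad\overline\pi\simeq\pi\simeq\pi\ot\eta\quad(\eta\in E).$$
Let $\HH$ be given by the free product $\Pol(\HH)=C(P)*\C[t,t^{-1}]$, where $t$ is a group-like unitary. Its letters are $\pi$, the three non-trivial elements of $E$, and the $t^n$ with $n\neq0$.

\begin{definition}
Put $u=\pi t$ and $v=u\boxtimes u$. We define $\Pol(\G)$ to be the Hopf $*$-subalgebra of $\Pol(\HH\times\HH)$ generated by the coefficients of the four-dimensional representation $v$. Word lengths on $\G$ and on its twists refer to $v$.
\end{definition}

Consider the compact group $K=P^\Z$ and its centre $Z=\{\pm1\}^\Z$. For $F\in C(P)$ and $i\in\Z$, define $F_i\in\Pol(K)$ by $F_i(k)=F(k_i)$. Let $\Pol(\K)=\Pol(K)\rtimes\Z$ be the crossed product Hopf $*$-algebra \cite{Wa95b}. It is generated by $\Pol(K)$ and a group-like unitary $s$ with $sF_is^{-1}=F_{i+1}$. There is a morphism of Hopf $*$-algebras
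$$r:\Pol(\HH)\to\Pol(\K),\qquad r(F)=F_0,\quad r(t)=s .$$
Given a finite set $I\subset\Z$, we say that a representation $\rho$ of $K$ has \emph{type} $I$ if $\rho(z)$ is the scalar $\prod_{i\in I}z_i$ for every $z\in Z$.

The \emph{height} $\hgt(x)$ of a word $x$ is the total exponent of $t$ in $x$. The \emph{level} of a letter in $x$ is the height of the part of $x$ which precedes it. Moving all powers of $s$ to the right gives
\begin{equation}\label{EqRestr}
(\id\ot r)(x)=\rho_x\,(1\ot s^{\hgt(x)}).
\end{equation}
Here $\rho_x$ is the tensor product of the representations $k\mapsto\alpha(k_i)$, where $\alpha$ runs over the letters of $x$ coming from $P$ and $i$ is the level of $\alpha$. The type of $\rho_x$ is the set $I(x)$ of levels at which $\pi$ occurs an odd number of times. Clearly
\begin{equation}\label{EqType}
I(xy)=I(x)\,\triangle\,\big(I(y)+\hgt(x)\big)\qquad\text{and}\qquad 2^{|I(x)|}\leq\dim x .
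\end{equation}
By \eqref{EqRestr}, if a word $y$ is equivalent to a subrepresentation of a word $x$, then $\hgt(y)=\hgt(x)$ and $I(y)=I(x)$.

A \emph{balanced pair} is a representation $\bx=x\boxtimes x'$, where $x$ and $x'$ are words of the same height. We call this number the height of $\bx$, and we put $I(\bx)=I(x)\triangle I(x')$. The coefficients of the balanced pairs span a Hopf $*$-algebra $\mathcal D$ containing $\Pol(\G)$. The map $r\ot r$ sends $\mathcal D$ into the span of the elements $Fs^n\ot F's^n$, with $F,F'\in\Pol(K)$ and $n\in\Z$. On this span, restriction to the diagonal of $K\times K$ gives a morphism of Hopf $*$-algebras $Fs^n\ot F's^n\mapsto FF's^n$. Let $q:\mathcal D\to\Pol(\K)$ be the composition. For a balanced pair of height $n$,
\begin{equation}\label{Eqq}
(\id\ot q)(\bx)=(\rho_x\ot\rho_{x'})(1\ot s^n),
\end{equation}
and $\rho_x\ot\rho_{x'}$ has type $I(\bx)$.

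The one-dimensional representations of $K$ form the group $V=\bigoplus_\Z E$, which is the Pontryagin dual of $K/Z$. We write $V$ additively, and $f(k)\in\{\pm1\}$ is the value of $f\in V$ at $k\in K$. Let $S:V\to V$ be the shift $f\mapsto sfs^{-1}$. The group-like elements $fs^m$ of $\Pol(\K)$ form the lamplighter group $L=V\rtimes\Z$. Since $\pi\ot\pi$ is a sum of one-dimensional representations, \eqref{Eqq} shows that $q$ maps the coefficients of $v$ into $\C[L]$. Therefore
$$q(\Pol(\G))\subset\C[L].$$

Let $\Theta$ be the group of $S$-invariant alternating bilinear forms $V\times V\to\F_2$, with the topology of pointwise convergence. For a finite set $I\subset\Z$, put
$$V_I=\bigoplus_{i\in I}E,\qquad\rad_I(\theta)=\{f\in V_I\,:\,\theta(f,g)=0\text{ for all }g\in V_I\}.$$
If $I$ is an interval with $n\geq0$ elements, then $|\rad_I(\theta)|=4^{\kappa_\theta(n)}$ by definition of $\kappa_\theta$. The space $E$ carries a unique non-zero alternating form $\omega_0$. We let $\omega\in\Theta$ be the orthogonal sum of the copies of $\omega_0$.

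Fix a basis $(f_j)_{j\in\Z}$ of $V$ with $Sf_j=f_{j+2}$. For $\theta\in\Theta$, let $b_\theta$ be the bilinear form such that $b_\theta(f_i,f_j)$ equals $(\theta+\omega)(f_i,f_j)$ if $i<j$, and $0$ otherwise. It is $S$-invariant, and
\begin{equation}\label{Eqb}
b_\theta(f,g)+b_\theta(g,f)=(\theta+\omega)(f,g).
\end{equation}
By bilinearity and invariance, $\sigma_\theta(fs^m,gs^n)=(-1)^{b_\theta(f,S^mg)}$ is a normalized $2$-cocycle on $L$, and
\begin{equation}\label{EqSigma}
\sigma_\theta(s^lfs^{-m},\,s^mgs^{-n})=(-1)^{b_\theta(f,g)}\qquad(f,g\in V,\ l,m,n\in\Z).
\end{equation}

\begin{definition}
For $\theta\in\Theta$, we put $\G_\theta=\G^{\sigma_\theta}$. As $b_\omega=0$, we have $\G_\omega=\G$.
\end{definition}

\subsection{Fusion rules and tripods}

For $n\geq0$ let $J_n=\{0,\dots,n-1\}$, and for $n<0$ let $J_n=\{n,\dots,-1\}$. For all $m,n\in\Z$, the set $J_m\triangle J_n$ is an interval, possibly empty, and $J_m\triangle(J_n+m)=J_{m+n}$. A \emph{prefix} of a reduced word is an initial segment of its sequence of letters.

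\begin{lemma}\label{LemWords}
Let $x,y,z\in\Irr(\HH)$ be reduced words.
\begin{enumerate}
\item $N(x,y,z)\leq1$.
\item If $N(x,y,z)=1$, there are words $a_1,a_2,a_3$ such that $x\simeq a_1\overline{a_2}$, $y\simeq a_2\overline{a_3}$, $z\simeq a_3\overline{a_1}$, and $a_1$ is a prefix of $x$.
\item If $x$ is contained in a tensor product of copies of $u$ and $\overline u$, then every prefix $p$ of $x$ satisfies $I(p)=J_m$ for some $m\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating \eqref{EqFusion}, we see that each reduced word $w\subset x\ot y$ arises in one of two ways:
\begin{itemize}
\item[(i)] $x=a\overline c$, $y=c\overline d$ and $w=a\overline d$;
\item[(ii)] $x=a\alpha\overline c$, $y=c\beta\overline d$ and $w=a\gamma\overline d$, where $\alpha,\beta,\gamma$ are letters from the same factor and $\gamma\subset\alpha\beta$.
\end{itemize}
Here $a,c,d$ are possibly empty words, and all the concatenations shown are reduced.

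$(1)$. Different steps of the iteration produce words with different numbers of letters. Within one step there is no repetition, because a tensor product of two irreducible representations of $P$ is multiplicity free.

$(2)$. Take $w=\overline z$. In case (i), the words $(a_1,a_2,a_3)=(a,c,d)$ work. In case (ii), suppose first that $\alpha$ or $\beta$ is one-dimensional. Then $\gamma\simeq\alpha\beta$, and we take $(a\alpha,\,c,\,d\overline\beta)$. Otherwise $\alpha=\beta=\pi$ and $\gamma\in E$. Since $\overline\pi\simeq\pi\simeq\pi\gamma$, we can take $(a,\,c\pi,\,d\overline\gamma)$.

$(3)$. We have $I(u)=J_1$ and $I(\overline u)=J_{-1}$. By \eqref{EqType}, every $x$ as in the statement therefore satisfies $I(x)=J_{\hgt(x)}$. The assertion on prefixes is clear for the empty word, for $u=\pi t$ and for $\overline u\simeq t^{-1}\pi$. By induction on the number of factors, it suffices to deduce it for $w\subset x\ot y$ when $x$ and $y$ are as in the statement and satisfy it. By (i) and (ii), a prefix $p$ of $w$ is either a prefix of $x$, or is contained in $x\ot p'$ for a prefix $p'$ of $y$. In the second case, if $I(p')=J_m$, then $I(p)=J_{\hgt(x)}\triangle(J_m+\hgt(x))=J_{\hgt(x)+m}$.
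\end{proof}

From now on, indices $i\in\{1,2,3\}$ are taken modulo $3$.

\begin{definition}
A \emph{tripod} is a triple $(\ba_1,\ba_2,\ba_3)$ of balanced pairs such that $I(\ba_1)$ is an interval and each $\bx_i=\ba_i\ot\overline{\ba_{i+1}}$ is an irreducible representation of $\G$. The $\bx_i$ are the \emph{sides} of the tripod, and $|I(\ba_1)|$ is its \emph{width}.
\end{definition}

Given a tripod, let $n_i$ be the height of $\ba_i$. By \eqref{Eqq} we can write
\begin{equation}\label{EqLegs}
(\id\ot q)(\ba_i)=(1\ot s^{n_i})\rho_i,
\end{equation}
where $\rho_i$ is a representation of $K$ of type $I(\ba_i)-n_i$.

\begin{proposition}\label{PropTripod}
Tripods have the following properties.
\begin{enumerate}
\item If $\bx_1,\bx_2,\bx_3\in\Irr(\G)$ and $N(\bx_1,\bx_2,\bx_3)\neq0$, then $N(\bx_1,\bx_2,\bx_3)=1$ and the $\bx_i$ are equivalent to the sides of a tripod.
\item In a tripod of width $n$, the representations $\rho_1,\rho_2,\rho_3$ have the same type, which is an interval with $n$ elements. Moreover $n\leq|\bx_1|$.
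\item For every $n\in\N$ there is a tripod of width $n$ with $|\bx_1|\leq2n+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$. Write $\bx_i=x_i\boxtimes x_i'$. The reduced words $x_i$ and $x_i'$ are contained in one and the same tensor product of copies of $u$ and $\overline u$, so they have equal heights. Since $N(\bx_1,\bx_2,\bx_3)=N(x_1,x_2,x_3)N(x_1',x_2',x_3')$, Lemma \ref{LemWords} shows that this number is $1$. It also provides words $a_i,a_i'$ with $x_i\simeq a_i\overline{a_{i+1}}$ and $x_i'\simeq a_i'\overline{a_{i+1}'}$, such that $I(a_1)=J_m$ and $I(a_1')=J_{m'}$ for some $m,m'$. The integer $l=\hgt(a_i)-\hgt(a_i')$ does not depend on $i$, because $\hgt(x_i)=\hgt(x_i')$. So the pairs $\ba_i=a_i\boxtimes a_i't^l$ are balanced. They satisfy $\ba_i\overline{\ba_{i+1}}\simeq\bx_i$, and $I(\ba_1)=J_m\triangle J_{m'}$ is an interval.

$(2)$. By \eqref{EqLegs},
\begin{equation}\label{EqSides}
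(\id\ot q)(\bx_i)=(1\ot s^{n_i})(\rho_i\ot\overline{\rho_{i+1}})(1\ot s^{-n_{i+1}}).
\end{equation}
The left hand side has its coefficients in $\C[L]$. Hence $\rho_i\ot\overline{\rho_{i+1}}$ has its coefficients in $\C[V]$ and is trivial on $Z$. This means that the three types coincide, and so they equal the interval $I(\ba_1)-n_1$. By \eqref{EqType} we get $\dim\ba_i\geq2^n$ for every $i$. Therefore $4^n\leq\dim\bx_1\leq(\dim v)^{|\bx_1|}=4^{|\bx_1|}$.

$(3)$. Choose distinct $\eta_1,\eta_2,\eta_3\in E$ and put $\ba_i=u^n\eta_i\boxtimes t^n$. These pairs are balanced, and $I(\ba_1)=J_n$. Each side is equivalent to $(\pi t)^n\eta\,(t^{-1}\pi)^n\boxtimes1$ for a non-trivial $\eta\in E$. The word in the first factor is reduced, so the side is irreducible. It is contained in $v^n(\eta\boxtimes1)\overline v^{\,n}$, hence in $v^{n+1}\overline v^{\,n+1}$.
\end{proof}

\section{Twisted matrix algebras}\label{SecMatrix}

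Let $T$ be a non-zero trilinear form on a product of Hilbert spaces of finite dimensions $d_1,d_2,d_3$, and let $T_{ijk}$ be its coefficients in orthonormal bases. We put
\begin{equation}\label{EqMu}
\mu(T)=\frac{\sqrt{d_1d_2d_3}}{\sum|T_{ijk}|^2}\ \sup_{A,B,C}\Big|\sum A_{ii'}B_{jj'}C_{kk'}\overline{T_{ijk}}\,T_{i'j'k'}\Big|,
\end{equation}
where $A,B,C$ range over the matrices of Hilbert--Schmidt norm at most $1$. The supremum is the norm of the trilinear form $\overline T\ot T$. Thus $\mu(T)$ does not depend on the bases. It is unchanged if $T$ or one of the inner products is multiplied by a positive scalar.

Fix $\theta\in\Theta$ and write $b=b_\theta$. Let $\rho$ be a representation of $K$ of type $I$ on a non-zero space $H$, and let $R=\mathcal B(H)$, with its usual trace $\Tr$. The action $\Ad\rho$ is trivial on $Z$, so it defines a grading
$$R=\bigoplus_{f\in V}R_f,\qquad R_f=\{X\in R\,:\,\rho(k)X\rho(k)^*=f(k)X\text{ for all }k\in K\}.$$
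Let $R^{(\theta)}$ be the vector space $R$ with the operations
$$X\circ Y=(-1)^{b(f,g)}XY,\qquad X^\star=(-1)^{b(f,f)}X^*\qquad(X\in R_f,\ Y\in R_g).$$

\begin{proposition}\label{PropMatrix}
Put $m=|\rad_I(\theta)|$.
\begin{enumerate}
\item $R^{(\theta)}$ is a C*-algebra, $\Tr$ is a trace on it, and $\Tr(X^\star\circ Y)=\Tr(X^*Y)$ for all $X,Y$. The group $K$ acts on $R^{(\theta)}$, through $\Ad\rho$, by trace-preserving automorphisms.
\item The centre of $R^{(\theta)}$ has dimension $m$, and $K$ permutes its minimal projections transitively.
\item Let $p_1,p_2,p_3\in R_0$ be non-zero projections. Equip the spaces $p_iRp_{i+1}$ with the Hilbert--Schmidt inner product. Then the form
$$T^\theta(X_1,X_2,X_3)=\Tr(X_1\circ X_2\circ X_3),\qquad X_i\in p_iRp_{i+1},$$
is non-zero and satisfies $\mu(T^\theta)=\sqrt m$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$. We have $R_f^*=R_f$, as $f$ is real-valued. Bilinearity of $b$ shows that $\circ$ is associative and that $(X\circ Y)^\star=Y^\star\circ X^\star$. Since $\Tr$ vanishes on $R_f$ for $f\neq0$, we get $\Tr(X\circ Y)=\delta_{f,g}(-1)^{b(f,f)}\Tr(XY)$ for $X\in R_f$ and $Y\in R_g$. This gives the trace property and the formula for $\Tr(X^\star\circ Y)$. A finite dimensional $*$-algebra with a faithful positive trace is a C*-algebra. The last assertion holds because the new operations respect the grading.

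$(2)$. The centre is $K$-invariant, so it is the sum of its intersections with the spaces $R_f$. Fix $f\in V$. By Pontryagin duality there is $k\in K$ such that
\begin{equation}\label{Eqk}
g(k)=(-1)^{(\theta+\omega)(f,g)}\qquad\text{for all }g\in V.
\end{equation}
By \eqref{Eqb}, an element $X\in R_f$ is central in $R^{(\theta)}$ if and only if $XY=g(k)YX$ for all $g\in V$ and $Y\in R_g$. This says that $XY=\rho(k)Y\rho(k)^*X$ for all $Y\in R$, or equivalently that $X\in\C\rho(k)$. So the centre meets $R_f$ in a line if $\rho(k)\in R_f$, and trivially otherwise.

It remains to find the degree of $\rho(k)$. Commutators in $P$ lie in $\{\pm1\}$. For $p\in P$, the map $\widehat p=[\,\cdot\,,p]$ belongs to $E$, and $\eta(p)=(-1)^{\omega_0(\widehat p,\eta)}$ for all $\eta\in E$. Since $\rho$ has type $I$,
$$\rho(k')\rho(k)\rho(k')^*=\Big(\prod_{i\in I}[k_i',k_i]\Big)\rho(k)\qquad(k'\in K).$$
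Hence $\rho(k)\in R_{f'}$ with $f'=(\widehat{k_i})_{i\in I}\in V_I$. As $\omega$ is non-degenerate on $V_I$, this $f'$ is the only element of $V_I$ such that $(-1)^{\omega(f',g)}=g(k)$ for all $g\in V_I$. Comparing with \eqref{Eqk}, we find that $f'=f$ if and only if $f\in\rad_I(\theta)$.

So the centre has dimension $m$. Its $K$-fixed part is its intersection with $R_0$, which is a line. This gives the transitivity.

$(3)$. Products with an element of $R_0$ and the involution of $R_0$ are not modified. So the $p_i$ are $K$-invariant projections of $R^{(\theta)}$, and $p_iRp_{i+1}=p_i\circ R^{(\theta)}\circ p_{i+1}$. By $(1)$ and $(2)$, the algebra $R^{(\theta)}$ is a direct sum of $m$ matrix algebras of the same size, each $p_i$ has the same rank $r_i\geq1$ in all the summands, and $\Tr$ is a positive multiple of the sum of the usual traces of the summands. To compute $\mu$, we may assume that this multiple is $1$.

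Choose, in each summand, orthonormal bases of the ranges of the $p_i$. The corresponding matrix units form orthonormal bases of the spaces $p_iRp_{i+1}$, whose dimensions are $d_i=m\,r_ir_{i+1}$. In these bases, $m\,r_1r_2r_3$ coefficients of $T^\theta$ are equal to $1$ and the others vanish. The form $\overline{T^\theta}\ot T^\theta$ is again the usual trace of a triple product, on three corners of a direct sum of $m^2$ matrix algebras. Its norm is at most $1$ because the Hilbert--Schmidt norm dominates the operator norm, and the value $1$ is attained on matrix units. Therefore
$$\mu(T^\theta)=\frac{m^{3/2}\,r_1r_2r_3}{m\,r_1r_2r_3}=\sqrt m .$$
\end{proof}

\section{Rapid decay and cocycle twists}

\subsection{Generalities}\label{SecGen}

Let $\mathbb A$ be a compact quantum group of Kac type. A \emph{length function} is a map $l:\Irr(\mathbb A)\to[0,\infty)$ which vanishes on the trivial representation, is invariant under conjugation, and satisfies $l(z)\leq l(x)+l(y)$ for $z\subset xy$. Following \cite{Ve07}, $\widehat{\mathbb A}$ has \emph{property $(RD)$} if there are a length function $l$ and a polynomial $Q$ such that $\|a\|\leq Q(n)\|a\|_2$ for all $n\in\N$ and all $a\in\bigoplus_{l(x)\leq n}\mathcal C_x$.

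Suppose that $\mathbb A$ has a generating representation, and put
$$D_{\mathbb A}(n)=\sup\{\|a\|\,:\,a\in\Pol_n(\mathbb A),\ \|a\|_2\leq1\}.$$
Every length function is bounded by a multiple of the word length. Hence $\widehat{\mathbb A}$ has $(RD)$ if and only if $D_{\mathbb A}$ is bounded by a polynomial. As in the introduction, we write $D_\theta=D_{\G_\theta}$.

\begin{proposition}\label{PropRD}
There is a polynomial $Q$ such that $D_\G(n)\leq Q(n)$ for all $n\in\N$.
\end{proposition}

\begin{proof}
Both $C(P)$ with its Haar state and $\C[\Z/8\Z]$ with its canonical trace are isomorphic, as tracial $*$-algebras, to $\C^8$ with the uniform state. Put $\Lambda=(\Z/8\Z)*\Z$. By Section \ref{SecFree}, there is a trace-preserving isomorphism of $*$-algebras $\Pol(\HH\times\HH)\simeq\C[\Lambda\times\Lambda]$. Its restriction to $\Pol(\G)$ preserves $\|\cdot\|_2$, and it preserves $\|\cdot\|$ by \eqref{EqNorm}.

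The coefficients of $v$ and $\overline v$ are sent to functions supported in a ball of $\Lambda\times\Lambda$, of radius $C$ say. So $\Pol_n(\G)$ is sent to functions supported in the ball of radius $Cn$. The group $\Lambda\times\Lambda$ has $(RD)$, since finite groups and $\Z$ have it and it is preserved by free and direct products of groups \cite{Jo90}. The result follows.
\end{proof}

\begin{remark}
It matters that the lamplighter group grows faster than any polynomial. In the general setting of Section \ref{SecTwist}, let $B_n\subset L$ be the set of degrees which occur in representations of length at most $n$. An element of $\Pol_n(\G)$ has at most $|B_n|^2$ homogeneous components. They are orthogonal and lie in $\Pol_n(\G)$. By \eqref{EqTwist}, twisted and untwisted left multiplication by a homogeneous element differ by a unitary operator. Hence $D_{\G^\sigma}(n)\leq|B_n|\,D_\G(n)$, and twists coming from a group $L$ of polynomial growth preserve $(RD)$.
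\end{remark}

\subsection{The Haagerup inequality for the twists}

As in \cite{Ve07}, we first consider one triple of irreducible representations at a time. The symbol $\circ$ denotes the product of $\Pol(\G_\theta)$ as well as that of $R^{(\theta)}$.

\begin{theorem}\label{ThmTriple}
Let $\theta\in\Theta$ and let $\bx_1,\bx_2,\bx_3$ be the sides of a tripod of width $n$. Then
$$\sup\big\{|h(c_1\circ c_2\circ c_3)|\,:\,c_i\in\mathcal C_{\bx_i},\ \|c_i\|_2\leq1\big\}=2^{\kappa_\theta(n)}.$$
\end{theorem}

\begin{proof}
Let $(\ba_1,\ba_2,\ba_3)$ be the tripod. Put $W=\ba_1\oplus\ba_2\oplus\ba_3$ and $R=\mathcal B(H_W)$, and let $p_i\in R$ be the projection onto the $i$-th summand. By Proposition \ref{PropTripod}$(2)$, the representation $\rho=\rho_1\oplus\rho_2\oplus\rho_3$ of $K$ has type $I$, for an interval $I$ with $n$ elements. We grade $R$ by means of $\rho$ as in Section \ref{SecMatrix}. Then $p_i\in R_0$.

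The coaction $X\mapsto W(X\ot1)W^*$ on $R$ is the representation $W\ot\overline W$, and its restriction to $p_iRp_{i+1}$ is $\bx_i$. This coaction is multiplicative, and it preserves $\Tr$ because $\overline W$ is unitary. So
$$T(X_1,X_2,X_3)=\Tr(X_1X_2X_3),\qquad X_i\in p_iRp_{i+1},$$
is a non-zero invariant functional on $\bx_1\ot\bx_2\ot\bx_3$.

Choose orthonormal bases $(X_i)$, $(Y_j)$ and $(Z_k)$ of $p_1Rp_2$, $p_2Rp_3$ and $p_3Rp_1$ which are homogeneous for the $V$-grading. Let $(x_{ii'})$, $(y_{jj'})$ and $(z_{kk'})$ be the matrices of $\bx_1$, $\bx_2$ and $\bx_3$ in these bases. The vector with coordinates $\overline{T_{ijk}}$ is invariant, and it spans the invariant vectors by Proposition \ref{PropTripod}$(1)$. Hence
$$h(x_{ii'}y_{jj'}z_{kk'})=\frac{\overline{T_{ijk}}\,T_{i'j'k'}}{\|T\|_2^2},\qquad\text{where }\|T\|_2^2=\sum_{i,j,k}|T_{ijk}|^2 .$$

Suppose that $X_i\in R_e$, $Y_j\in R_f$ and $Z_k\in R_g$. By \eqref{EqSides}, these vectors are homogeneous in the sense of Section \ref{SecTwist}, and their degrees in $L$ are $s^{n_1}es^{-n_2}$, $s^{n_2}fs^{-n_3}$ and $s^{n_3}gs^{-n_1}$. Put $\Omega_{ijk}=(-1)^{b_\theta(e,f)+b_\theta(e+f,g)}$. By \eqref{EqTwist} and \eqref{EqSigma},
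$$x_{ii'}\circ y_{jj'}\circ z_{kk'}=\Omega_{ijk}\,\Omega_{i'j'k'}\ x_{ii'}y_{jj'}z_{kk'}.$$
On the other hand, $\Omega_{ijk}T_{ijk}=\Tr(X_i\circ Y_j\circ Z_k)=T^\theta_{ijk}$. We conclude that
$$h(x_{ii'}\circ y_{jj'}\circ z_{kk'})=\frac{\overline{T^\theta_{ijk}}\,T^\theta_{i'j'k'}}{\|T^\theta\|_2^2}.$$
By \eqref{EqSchur} and \eqref{EqMu}, the supremum in the statement is $\mu(T^\theta)$. By Proposition \ref{PropMatrix}$(3)$, it equals $|\rad_I(\theta)|^{1/2}=2^{\kappa_\theta(n)}$.
\end{proof}

To sum over all triples, we replace each component of an element by its norm and apply a Haagerup inequality which is already known. This device is used for group extensions in \cite{Jo90} and for bicrossed products in \cite{FW21}. Here the known inequality is the one for the characters of $\G$.

\begin{theorem}\label{ThmBounds}
The inequalities \eqref{EqMain} hold with the polynomial $Q$ of Proposition \ref{PropRD}.
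\end{theorem}

\begin{proof}
The lower bound follows from \eqref{EqNorm} and Theorem \ref{ThmTriple}, applied to the tripod of Proposition \ref{PropTripod}$(3)$.

For the upper bound, put $M=\max_{j\leq n}2^{\kappa_\theta(j)}$. Let $a\in\Pol_n(\G_\theta)$ and $b,c\in\Pol(\G_\theta)$. Write $a=\sum_xa_x$ with $a_x\in\mathcal C_x$, and put
$$\widetilde a=\sum_x\|a_x\|_2\,\chi(x)\in\Pol_n(\G).$$
Then $\|\widetilde a\|_2=\|a\|_2$. We use the same notation for $b$ and $c$. Let $x,y,z\in\Irr(\G)$ with $|x|\leq n$. If $N(x,y,z)=0$, then $h(a_x\circ b_y\circ c_z)=0$. Otherwise, by Proposition \ref{PropTripod}, we have $N(x,y,z)=1$ and $x,y,z$ are the sides of a tripod of width at most $n$, so that Theorem \ref{ThmTriple} applies. Summing over all triples, we obtain
$$|h(a\circ b\circ c)|\leq M\sum_{x,y,z}N(x,y,z)\,\|a_x\|_2\|b_y\|_2\|c_z\|_2=M\,h(\widetilde a\,\widetilde b\,\widetilde c),$$
where the last product is taken in $\Pol(\G)$. By Proposition \ref{PropRD}, the right hand side is at most $M\,Q(n)\|a\|_2\|b\|_2\|c\|_2$. We conclude with \eqref{EqNorm}.
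\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\G_0$ be the twist attached to the zero form. Assertion $(1)$ and the Kac property were recalled in Section \ref{SecTwist}, and $(2)$ is Proposition \ref{PropRD}. We have $\kappa_0(n)=n$, so $D_0(2n+2)\geq2^n$ by Theorem \ref{ThmBounds}. By Section \ref{SecGen}, this proves $(3)$.
\end{proof}

\begin{corollary}\label{CorCentral}
Let $\theta\in\Theta$.
\begin{enumerate}
\item If $a\in\Pol_n(\G_\theta)$ is a linear combination of characters, then $\|a\|\leq Q(n)\|a\|_2$.
\item If $\Pol(\mathbb A)\subset\Pol(\G_\theta)$ is a Hopf $*$-subalgebra and $\mathbb A$ is coamenable, then $\sum(\dim x)^2\leq Q(n)^2$, where the sum is over all $x\in\Irr(\mathbb A)$ with $|x|\leq n$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)$. Characters are sums of elements with bidegrees of the form $(g,g)$. On such elements, the signs in \eqref{EqTwist} cancel. By \eqref{EqNorm}, the norm of $a$ is therefore the same for $\G_\theta$ as for $\G$.

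$(2)$. Let $a=\sum(\dim x)\chi(x)$, with the same range of summation. The counit $\varepsilon$ of $\mathbb A$ is contractive for the reduced norm. Hence $\|a\|_2^2=\varepsilon(a)\leq\|a\|\leq Q(n)\|a\|_2$.
\end{proof}

\subsection{Radicals of shift-invariant forms}

It remains to understand the possible behaviours of $\kappa_\theta$. This is a question on ranks of Toeplitz matrices over a finite field, a classical subject (see \cite{Da60}). We prove directly what we need.

Identify $V$ with $\F_2[X,X^{-1}]^2$, so that $S$ is multiplication by $X$ and $V_n:=V_{J_n}$ consists of the pairs of polynomials of degree less than $n$. Write $\check p(X)=p(X^{-1})$. A sequence $(\lambda_j)_{j\in\Z}$ in $\F_2$ defines a linear functional $\lambda:X^j\mapsto\lambda_j$, and an element $\theta_\lambda\in\Theta$ by
$$\theta_\lambda\big((p_1,p_2),(q_1,q_2)\big)=\lambda(p_1\check q_2+q_1\check p_2).$$
The matrix of $\theta_\lambda$ on $V_n$ has zero diagonal blocks, and its off-diagonal blocks are $M_n=(\lambda_{i-j})_{0\leq i,j<n}$ and the transpose of $M_n$. Thus $\kappa_{\theta_\lambda}(n)$ is the corank of $M_n$.

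\begin{lemma}\label{LemToeplitz}
The functions $\kappa_\theta$ have the following properties.
\begin{enumerate}
\item For the Haar probability measure on $\Theta$ and $n\geq1$, we have $\int_\Theta4^{\kappa_\theta(n)}\,d\theta\leq4n$.
\item The set of $\theta$ such that $\kappa_\theta(n)\geq n/2$ for infinitely many $n$ is a dense $G_\delta$ in $\Theta$.
\item Let $\varphi:\N\to\N$ be non-decreasing with $\varphi(n)\leq n$. There is $\theta\in\Theta$ such that $\kappa_\theta\leq\varphi$ and such that, for every power $N$ of $3$, we have $\kappa_\theta(j)=\varphi(N)$ for some $j<3N$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. We have $4^{\kappa_\theta(n)}=4^{-n}\sum_{f,g\in V_n}(-1)^{\theta(f,g)}$. So the integral is $4^{-n}$ times the number of pairs $(f,g)\in V_n^2$ on which all elements of $\Theta$ vanish. Let $f=(p_1,p_2)$ and $g=(q_1,q_2)$ be such a pair. Using the forms $\theta_\lambda$, we see that the matrix
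$$\begin{pmatrix}p_1&q_1\\X^{n-1}\check p_2&X^{n-1}\check q_2\end{pmatrix}$$
is singular. It determines $(f,g)$, and its entries are polynomials of degree less than $n$. As $\F_2[X]$ is principal, it is the product of a column of degree at most $d$ and a row of degree at most $n-1-d$, for some $0\leq d<n$. The number of such products is at most $\sum_{d=0}^{n-1}4^{d+1}4^{n-d}=n4^{n+1}$.

$(2)$. For fixed $n$, the map $\theta\mapsto\kappa_\theta(n)$ is locally constant, so the set is a $G_\delta$. An element $\theta\in\Theta$ is the same thing as a family of bilinear forms $\theta_j(\eta,\eta')=\theta(\eta,S^j\eta')$ on $E=V_1$, for $j\in\Z$, such that $\theta_0$ is alternating and $\theta_{-j}$ is the transpose of $\theta_j$. Given $\theta$ and $N\geq1$, extend $(\theta_j)_{|j|<N}$ with period $2N-1$. We get an element $\theta'\in\Theta$ which agrees with $\theta$ on $V_N$ and has rank at most $2(2N-1)$. Thus $\kappa_{\theta'}(n)\geq n-2N+1$ for all $n$, which proves the density.

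$(3)$. We construct $\theta=\theta_\lambda$ step by step. The corank $c(n)$ of $M_n$ depends only on the $\lambda_j$ with $|j|<n$. The matrix $M_n$ is both the upper left and the lower right corner of $M_{n+1}$. In particular, $c(n+1)\leq c(n)+1$.

We claim that, whatever $M_n$ is, $\lambda_n$ and $\lambda_{-n}$ can be chosen so that $c(n+1)\leq c(n)$. Fix $\lambda_n$. The two choices of $\lambda_{-n}$ give matrices $M$ and $M'$ which differ only in their upper right entry. Suppose that both have the same rank as $M_n$. Then their common first $n$ columns span the column space of each of them. The difference $(1,0,\dots,0)^{\mathsf T}$ of their last columns therefore lies in the column space of $M$. But the last $n$ rows of $M$ have the same rank as $M$, so deleting the first coordinate is injective on this column space. This contradiction proves the claim.

Start with $\lambda_0=1$, so that $c(1)=0$. Suppose that $M_N$ has been chosen, where $N$ is a power of $3$, and that $c(N)\leq\varphi(N)$. If we continued $(\lambda_j)_{|j|<N}$ with period $2N-1$, we would get $c(3N-1)\geq N\geq\varphi(N)$. Since $c$ increases by at most $1$ at each step, this continuation reaches $c(j)=\varphi(N)$ for a first index $j$ with $N\leq j<3N$. We follow it up to $M_j$, and then use the claim to go on up to $M_{3N}$. In this way $c(n)\leq\varphi(N)\leq\varphi(n)$ for $N\leq n\leq3N$, and the induction continues.
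\end{proof}

\begin{proof}[Proof of Theorem B]
The inequalities \eqref{EqMain} are Theorem \ref{ThmBounds}. Together with Section \ref{SecGen}, they give $(1)$.

$(2)$. By Lemma \ref{LemToeplitz}$(1)$, the set of $\theta$ with $4^{\kappa_\theta(n)}>n^3$ has measure at most $4/n^2$. By the Borel--Cantelli lemma, $\kappa_\theta(n)=O(\log n)$ for almost every $\theta$. By Lemma \ref{LemToeplitz}$(2)$, this estimate fails on a dense $G_\delta$.

$(3)$. Take $\theta$ as in Lemma \ref{LemToeplitz}$(3)$. The upper bound follows from \eqref{EqMain}. For $n\geq1$, let $N$ be the power of $3$ with $n\leq N<3n$, and choose $j<3N$ with $\kappa_\theta(j)=\varphi(N)$. Then $2j+2\leq18n$, so $D_\theta(18n)\geq2^{\kappa_\theta(j)}\geq2^{\varphi(n)}$.
\end{proof}

\subsection{A variant for free unitary quantum groups}

We end by showing that the finite group $P$ can be replaced by $SU(2)$ in Theorem A. The proof also exhibits elements which violate the Haagerup inequality: they are projections of exponentially small trace.

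\begin{proposition}
Let $\Pol(\G')\subset\Pol(U_2^+\times U_2^+)$ be the Hopf $*$-subalgebra generated by the coefficients of the outer tensor product of the two fundamental representations. Then the dual of $\G'$ has $(RD)$, and $\G'$ has a twist of Kac type whose dual does not have $(RD)$.
\end{proposition}

\begin{proof}
Let $\Pol(\HH')=\Pol(SU(2))*\C[t,t^{-1}]$ and $u'=\pi't$, where $\pi'$ is the defining representation of $SU(2)$. By \cite{Ba97}, the coefficients of $u'$ generate a copy of $\Pol(U_2^+)$, with $u'$ as fundamental representation. Caspers and Fima \cite{CF17} proved that a graph product, over a finite graph, of discrete quantum groups of polynomial growth has $(RD)$. The dual of $\HH'\times\HH'$ is such a graph product, over a square. Restricting the length function, we get $(RD)$ for the dual of $\G'$.

Restriction from $SU(2)$ to $P$, followed by $q$, is a morphism $\Pol(\G')\to\Pol(\G)\to\C[L]$. Let $\G_0'$ be the twist of $\G'$ by $\sigma_0$. Fix $n\geq1$, put $W=(u')^n\boxtimes t^n$, and consider the coaction $\delta(X)=W(X\ot1)W^*$ on $R=\mathcal B(H_W)$. Its coefficients lie in $\Pol_{2n}(\G')$. Its fixed points are the scalars, because $W$ is irreducible. The corresponding grading of $R$ takes its values in $V$, and it is the grading of Section \ref{SecMatrix} for the representation $\rho_{u^n}$, which has type $J_n$.

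Comparing \eqref{EqTwist} with the definition of $R^{(0)}$, we see that the same linear map $\delta$ is a unital $*$-homomorphism $R^{(0)}\to R^{(0)}\ot\Pol(\G_0')$. By Proposition \ref{PropMatrix}$(2)$, the centre of $R^{(0)}$ has dimension $4^n=\dim R$. So $R^{(0)}$ is commutative. Let $(e_j)$ be its $4^n$ minimal projections, and write $\delta(e_j)=\sum_ie_i\ot p_{ij}$. The $p_{ij}\in\Pol_{2n}(\G_0')$ are projections, and $\sum_jp_{ij}=1$. Since $(\id\ot h)\delta(e_j)$ is a fixed point, $h(p_{ij})$ does not depend on $i$. Hence $\sum_jh(p_{jj})=1$, and $h(p_{jj})\leq4^{-n}$ for some $j$. This projection is non-zero, since the counit takes the value $1$ on it. Therefore $D_{\G_0'}(2n)\geq\|p_{jj}\|/\|p_{jj}\|_2\geq2^n$.
\end{proof}

\end{document}
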